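\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Framings of knots in the page of an open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed, connected, oriented $3$--manifold and every $D>0$, we
construct open books with planar pages and hyperbolic binding in which
every nontrivial curve in a page either has framing at least $D$ in
absolute value or has infinite order in homology. The proof turns a
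suitably positive surgery diagram into a closed pure braid while keeping
track of the inverse of its linking matrix. It follows that some fibered
links in $S^3$ cannot be built from the unknot by Hopf plumbing and
twisting. Thus deplumbing cannot be omitted from Harer's construction of
all fibered links, which answers the remaining half of his question of
1982.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented $3$--manifold $M$. An \defn{open book}
on $M$ consists of an oriented link $L$, the \defn{binding}, and a
fibration of $M\setminus L$ over the circle whose fibers are the interiors
of compact surfaces bounded by $L$. These surfaces, the \defn{pages}, are
copies of a single surface $F$, and the return map of $F$ is the
\defn{monodromy}. When $M=S^3$ we call $L$ a \defn{fibered link} and $F$ a
\defn{fiber surface}. A simple closed curve $K\subseteq F$ is a knot in
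$M$, and the page gives it a framing. In a rational homology sphere we
record this framing by the linking number $\fr(K)$ of $K$ with a parallel
copy in $F$. For curves in the fibers of the trefoil and the figure eight
knot, $\fr(K)$ is the slope of Berge's lens space surgery~\cite{Berge}.
Bowman and Johnson~\cite{BJ} showed that every fiber surface other than a
disk, annulus or pair of pants contains knots of arbitrarily large bridge
number.

We ask the opposite question: must a page contain a simple knot? Two
classical constructions of fibered links, going back to
Stallings~\cite{Stallings}, each produce one. The first is
\defn{plumbing} a Hopf band onto $F$. The core of the band is an unknot of
framing $\pm1$. The second is \defn{twisting}. If $K\subseteq F$ is an
unknot of framing $0$ or $\pm2$, then composing the monodromy with a
suitable Dehn twist about $K$ amounts to $\pm1$ surgery on $K$, and gives a
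new fibered link in $S^3$.

Harer~\cite{Harer} proved that every fibered link in $S^3$ is obtained from
the unknot by plumbing, twisting and \defn{deplumbing}, the inverse of
plumbing. He asked whether either twisting or deplumbing can be left out;
see also~\cite[Problem 1.83]{Kirby}. Melvin and Morton~\cite{MM} showed
that one cannot leave out both. Giroux and Goodman~\cite{GG} proved that
twisting can be left out, and Baader and Misev~\cite{BM} showed that the
number of deplumbings then required is unbounded. To our knowledge, the
question of whether deplumbing can be left out has remained open. We settle
it by means of the following result. Call a simple closed curve in $F$
\defn{nontrivial} if it does not bound a disk in $F$; curves parallel to
the boundary are included.

\begin{theorem}\label{theorem:main}
Let $M$ be a closed, connected, oriented $3$--manifold and $D$ a positive
integer. Then $M$ has infinitely many open books, with planar page $F$ and
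hyperbolic binding, such that for every nontrivial simple closed curve
$K\subseteq F$:
\begin{enumerate}
\item if $M$ is a rational homology sphere, then $|\fr(K)|\geq D$;
\item otherwise, $K$ has infinite order in $H_1(M)$.
\end{enumerate}
When $M=S^3$, there are infinitely many such fibered links with exactly
$2D+3$ components.
\end{theorem}

The case $D=3$ answers Harer's question.

\begin{corollary}\label{cor:harer}
There are infinitely many hyperbolic fibered links in $S^3$, each with nine
components, that cannot be obtained from the unknot by plumbing and
twisting. In fact their fibers cannot be deplumbed and admit no nontrivial
twisting.
\end{corollary}

\begin{proof}
Let $F\subseteq S^3$ be a page given by Theorem~\ref{theorem:main} with
$D=3$. The core of a plumbed Hopf band is a nontrivial curve of framing
$\pm1$, so $F$ is not the result of a plumbing.

Composing the monodromy with the $n$th power of a Dehn twist about a curve
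$K$, where $n\neq0$, has the effect of surgery on $K$ with slope
$\fr(K)\pm1/n$. The result is a homology sphere only when
$|n\fr(K)\pm1|=1$, which forces $|\fr(K)|\leq2$. A twist about a nontrivial
curve is undone by the inverse twist about the same curve, so $F$ neither
admits such a twist nor results from one. Twists about trivial curves
change nothing. Since $F$ is not a disk, no sequence of plumbings and
twistings leads from the disk to $F$.
\end{proof}

Allowing more building blocks does not help. Recall that the Murasugi sum
generalizes plumbing, and that a Murasugi sum of fiber surfaces is a fiber
surface~\cite{Stallings}.

\begin{corollary}\label{cor:blocks}
No finite set of fiber surfaces generates all fiber surfaces in $S^3$ under
Murasugi sums and twisting.
\end{corollary}

\begin{proof}
For a fiber surface $F$ other than the disk, let $m(F)$ be the least value
of $|\fr(K)|$ over nontrivial curves $K\subseteq F$. A nontrivial curve in
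a summand is nontrivial in a Murasugi sum and has the same framing there.
So the value of $m$ on a sum is at most its value on either summand. By the
previous proof, a surface produced by a nontrivial twist has $m\leq2$.
Hence $m$ is bounded on the class generated by a finite set. By
Theorem~\ref{theorem:main} it is unbounded on the class of all fiber
surfaces.
\end{proof}

Our examples are links, and the planarity of the page is used in an
essential way: a planar surface carries only finitely many homology classes
of simple closed curves. We do not know whether every fibered \emph{knot}
can be obtained by plumbing and twisting. Nor do we claim that the curves
in our pages are knotted.

The ingredients of the proof are classical. Surgery on a closed pure braid
gives a planar open book~\cite[Section 10.K]{Rolfsen}, and trading a band
sum for a $0$--framed unknot is a standard move of Kirby
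calculus~\cite[Chapter 5]{GS}. The shift of framings in
Section~\ref{sec:bounds} is an instance of Osoinach's annulus
twist~\cite{Osoinach}. Homological obstructions to plumbing appear already
in~\cite{MM}. What we add is a positivity condition on the inverse of the
linking matrix, and the observation that it survives these moves.

\section{Definitions}

A \defn{diagram} for $M$ is an oriented link $\J\subseteq S^3$ with integer
framings such that surgery on $\J$ gives $M$. Its \defn{linking matrix}
$\Lambda$ has the framings on the diagonal and the linking numbers
elsewhere. It presents $H_1(M)$ in terms of the meridians of $\J$, so it is
invertible over $\Q$ exactly when $M$ is a rational homology sphere. In
that case, suppose $K,K'\subseteq S^3\setminus\J$ are disjoint knots whose
linking numbers with the components of $\J$ form the vectors $e,e'$. Then
\begin{equation}\label{eq:linking}
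\lk_M(K,K')=\lk_{S^3}(K,K')-e^T\Lambda^{-1}e';
\end{equation}
see~\cite{PY}.

We use three facts from Kirby calculus~\cite[Chapter 5]{GS}. Adding a split
unknot with framing $\pm1$ does not change $M$. Handle slides and reversals
of orientation do not change $M$, and they can be used to replace $\Lambda$
by $P^T\Lambda P$ for any $P\in GL_r(\Z)$, where $r$ is the number of
components. Finally, if one component is a $0$--framed meridian of another,
then both may be erased.

Closed braids are taken about a fixed unknotted axis $A$, whose complement
is fibered by spanning disks. A \defn{slab} is the union of the spanning
disks over a short interval. We identify a slab with a product and refer to
the interval direction as \defn{vertical}. A closed braid is \defn{pure} if
each component meets each spanning disk once. The standard generators of
the braid group are written $\sigma_j$.

\begin{lemma}\label{lem:open-book}
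Suppose $M$ has a diagram which is a closed pure braid on $n$ strands, with
linking matrix $\Omega$. Then $M$ has an open book whose page $F$ is a disk
with $n$ holes, and whose binding has the same exterior as the union of the
braid and its axis. To each nontrivial curve $K\subseteq F$ there
corresponds a nonzero vector $e\in\{0,1\}^n$ such that:
\begin{enumerate}
\item if $\Omega$ is invertible, then $\fr(K)=-e^T\Omega^{-1}e$;
\item if $\eta\in\Q^n$ satisfies $\Omega\eta=0$ and $e\cdot\eta\neq0$, then
$K$ has infinite order in $H_1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The punctured spanning disks fiber the exterior of the braid and its axis.
Each of them meets the boundary torus of each strand in one meridian. The
framings are integers, so this meridian is a longitude of the solid torus
added in the surgery. The fibration therefore extends to an open book on
$M$, whose binding consists of $A$ and the cores of these solid tori.

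A nontrivial curve $K\subseteq F$ bounds a subdisk of the spanning disk
containing a nonempty set of punctures. Let $e$ be the indicator vector of
this set. For one orientation of $K$, the entries of $e$ are the linking
numbers of $K$ with the strands. A parallel copy of $K$ in $F$ has linking
number zero with $K$ in $S^3$, so (1) follows from~\eqref{eq:linking}. For
(2), the vector $\eta$ defines a homomorphism $H_1(M)\to\Q$ taking $K$ to
$e\cdot\eta$.
\end{proof}

\section{Positive diagrams}

In this section we choose the diagram from which the construction starts.
Say that a diagram with linking matrix $\Lambda$ is \defn{$D$--positive} if
one of the following holds:
\begin{itemize}
\item $\Lambda$ is invertible and every entry of $-\Lambda^{-1}$ is at
least $D$; or
\item $\Lambda p=0$ for some vector $p$ all of whose entries are positive.
\end{itemize}

\begin{lemma}\label{lem:positive}
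Every closed, connected, oriented $3$--manifold has a $D$--positive
diagram.
\end{lemma}

\begin{proof}
Start with a diagram having $r\geq2$ components, one of which is a split
unknot with framing $-1$. If $\Lambda$ is invertible, let $v\in\Z^r$ be the
standard basis vector belonging to this unknot, so that
$-v^T\Lambda^{-1}v=1$. Otherwise choose a vector $p$ in the kernel of
$\Lambda$ and a standard basis vector $v$ with $v\cdot p>0$. In both cases
let $w_2,\dots,w_r$ be the remaining standard basis vectors, and set
\[
v_1=w_2+(m+1)v,\qquad v_i=w_i+mv\quad(2\leq i\leq r).
\]
These vectors form a basis of $\Z^r$, since $v_1-v_2=v$. Let $P\in
GL_r(\Z)$ be the matrix whose inverse has rows $v_1,\dots,v_r$, and change
the diagram so that its linking matrix becomes $P^T\Lambda P$.

In the first case, the entries of $-(P^T\Lambda P)^{-1}$ are
$-v_i^T\Lambda^{-1}v_j=m^2+O(m)$. In the second case, the new kernel
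contains $P^{-1}p$, whose entries are $v_i\cdot p=m(v\cdot p)+O(1)$. So the
new diagram is $D$--positive when $m$ is large.
\end{proof}

For $S^3$ there is an explicit choice.

\begin{lemma}\label{lem:sphere}
The $3$--sphere has a $D$--positive diagram with two components which is a
closed braid on $D+2$ strands.
\end{lemma}

\begin{proof}
Put $c=D+1$. Let $\J$ be the oriented boundary of an unknotted annulus with
$c$ full twists, so that the two components have linking number $-c$. Give
the components framings $c+1$ and $c-1$. Relative to the annulus these
framings are $+1$ and $-1$, so the two surgeries cancel and give $S^3$. We
have
\[
\Lambda=\begin{pmatrix}c+1&-c\\-c&c-1\end{pmatrix},\qquad
-\Lambda^{-1}=\begin{pmatrix}c-1&c\\c&c+1\end{pmatrix},
\]
so the diagram is $D$--positive. With this orientation the two-bridge link
$\J$ has braid index $c+1$~\cite{Murasugi}.
\end{proof}

Now let $\J$ be a diagram with $r$ components and linking matrix $\Lambda$.
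Write it as the closure of a braid on $s\geq3$ strands, in such a way that
at most two components consist of a single strand. This is possible by
Alexander's theorem and Markov stabilization, and $s$ may be taken as large
as we like. The braid of Lemma~\ref{lem:sphere} already has this form.

After conjugating the braid, we may assume that the strands of the $i$th
component form a block $S_i\subseteq\{1,\dots,s\}$ of consecutive indices,
and that the permutation $\tau$ of the braid is the permutation of
\[
\rho=\prod_{j\in G}\sigma_j,\qquad
G=\{j : j\text{ and }j+1\text{ lie in the same block}\}.
\]
Here the product is taken in increasing order, and $|G|=s-r$. The braid is
then $\beta\rho$ with $\beta$ pure. Let $X_1,\dots,X_s$ be the components
of the closure of $\beta$, and put $\Theta_{ab}=\lk(X_a,X_b)$ for
$a\neq b$. The next lemma is needed only for hyperbolicity.

\begin{lemma}\label{lem:separate}
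We may choose $\beta$ so that $|\Theta_{ac}-\Theta_{bc}|\geq3$ whenever
$a$, $b$, $c$ are distinct.
\end{lemma}

\begin{proof}
Conjugating $\beta\rho$ by a pure braid $\alpha$ does not change $\J$, and
replaces $\beta$ by $\alpha\beta(\rho\alpha^{-1}\rho^{-1})$. Linking numbers
are additive on pure braids. So each difference $\Theta_{ac}-\Theta_{bc}$
is an affine function of the vector of linking numbers of $\alpha$, and
this vector ranges over a lattice. It suffices to show that none of these
finitely many functions is constant.

The permutation $\tau$ has at most two fixed points, so it cannot preserve
both $\{a,c\}$ and $\{b,c\}$. Suppose that it moves $\{a,c\}$. Take
$\alpha$ to have linking number one on this pair and zero on all others.
Conjugation by $\alpha$ raises $\Theta_{ac}$ by one and lowers the linking
number of exactly one other pair by one. Hence $\Theta_{ac}-\Theta_{bc}$
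rises by one or two.
\end{proof}

\section{Diagrams transverse to the spanning disks}

We now replace $\J$ by a closed pure braid. There are two steps. The first
removes the crossings of $\rho$, at the cost of one new unknot for each.
The second turns these unknots into strands.

Suppose that two components $X$ and $Y$ of a diagram are joined by a band
which respects their orientations and is otherwise disjoint from the
diagram. Let $E$ be a thin disk which is transverse to the band and
contains its core, and which meets the diagram in one point of $X$ and one
point of $Y$. We call $Z=\partial E$, with framing $0$, the \defn{circle of
the band}. The two ends of the band cross $E$ in opposite directions, so
$\lk(Z,X)=-\lk(Z,Y)=\pm1$.

\begin{lemma}\label{lem:band}
The following two changes to a diagram give the same $3$--manifold:
\begin{enumerate}
\item adding the circle $Z$ of the band;
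\item replacing $X$ and $Y$ by their band sum, with framing
$f_X+f_Y+2\lk(X,Y)$, where $f_X$ and $f_Y$ are the framings of $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the first change, and slide $X$ over $Y$ along the band. The new
component is the band sum of $X$ with a parallel copy of $Y$, and it has
the stated framing. It misses $E$, because the two arcs that crossed $E$
are the ones deleted in forming the band sum. So $Z$ is now a $0$--framed
meridian of $Y$. Erasing $Y$ and $Z$ leaves the second diagram.
\end{proof}

The closure of $\beta\rho$ is obtained from the closure of $\beta$ by
attaching a half-twisted band between $X_j$ and $X_{j+1}$ for each
$j\in G$. These bands lie in disjoint slabs, in which all the strands are
vertical. Let $Z_j$ be the circle of the $j$th band. Its disk is horizontal
at both ends and turns over once in between. Thus the vertical projection
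of $Z_j$ to a spanning disk is a figure eight with one crossing, having one
lobe around $X_j$ and the other around $X_{j+1}$.

\begin{lemma}\label{lem:slide}
Suppose a diagram contains a closed pure braid with a strand $X$, and a
further component $Z$ lying in a slab. Suppose that the rest of the diagram
meets this slab in vertical strands of the braid, and that $Z$ projects to
a figure eight with one crossing. Then, for one orientation of $Z$, we can
slide $Z$ over $X$ so that it becomes a new strand of the closed pure
braid. Outside the slab the new strand runs parallel to $X$.
\end{lemma}

\begin{proof}
Let $X'$ be a parallel copy of $X$ given by its framing. We take $X'$ close
to $X$, transverse to the spanning disks, and vertical in the slab. Choose
an embedded arc $\gamma$ in the spanning disk from the projection of $X'$
to a point $*$ of the figure eight other than the crossing. We require that
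$\gamma$ miss the other strands and meet the figure eight only at $*$.

The lobe containing $*$ passes through the crossing once as the lower
branch and once as the upper branch. Orient $Z$ so that, starting from $*$,
we reach the lower branch first. After a vertical isotopy, $Z$ rises
steadily from a point over $*$ to a higher point over $*$, and then returns
along a descending vertical segment $\{*\}\times I$.

The rectangle $\gamma\times I$ is a band from this segment to $X'$. It
respects orientations and is otherwise disjoint from the diagram. Slide $Z$
over $X$ along this band. The resulting component rises along $X'$, runs
out along $\gamma$, rises around the figure eight, returns along $\gamma$,
and continues along $X'$. After we tilt the two copies of $\gamma$
slightly, it meets each spanning disk once, transversely.
\end{proof}

To state the outcome, let $B$ be the $s\times r$ matrix whose columns are
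the indicator vectors of the blocks. Choose framings for $X_1,\dots,X_s$,
and use them as the diagonal entries of $\Theta$. Call the framings
\defn{admissible} if
\[
B^T\Theta B=\Lambda.
\]
The off-diagonal entries of the two sides always agree, since linking
numbers add under band sums. So admissibility only prescribes the sum of
the framings in each block, and admissible framings exist.

Write $\epsilon_1,\dots,\epsilon_s$ for the standard basis of $\Z^s$, and
$\one\in\Z^G$ for the vector of ones.

\begin{prop}\label{prop:pure}
There is a matrix $C$ with columns $\pm(\epsilon_j-\epsilon_{j+1})$,
$j\in G$, with the following property. For every choice of admissible
framings, $M$ has a diagram which is a closed pure braid, with strands
$X_1,\dots,X_s$ and $U_j$ for $j\in G$, and with linking matrix
\[
\Omega=P^T\Omega_0P,\qquad
\Omega_0=\begin{pmatrix}\Theta&C\\C^T&0\end{pmatrix},\qquad
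P=\begin{pmatrix}I&\epsilon_1\one^T\\0&I\end{pmatrix}.
\]
\end{prop}

\begin{proof}
Consider the diagram formed by the $X_a$ and the $Z_j$. Apply
Lemma~\ref{lem:band} to the bands one at a time. Each band joins two
components which are distinct at that stage, because the pairs
$\{j,j+1\}$, $j\in G$, are the edges of a forest. We end with the link
$\J$, and its linking matrix is $B^T\Theta B=\Lambda$. So the $X_a$ and the
$Z_j$ form a diagram for $M$. The $Z_j$ have framing $0$ and lie in
disjoint slabs, so this diagram has linking matrix $\Omega_0$. The signs in
$C$ depend on the orientations of the $Z_j$.

Now use Lemma~\ref{lem:slide} to slide each $Z_j$ in turn over $X_1$, and
call the resulting strand $U_j$. We place the twisting of each parallel
copy of $X_1$ outside the slabs, so the hypotheses of the lemma continue to
hold. The orientations of the $Z_j$ are chosen inside the slabs and do not
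depend on the framings. The slides replace $\Omega_0$ by $P^T\Omega_0P$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
If $\beta$ is as in Lemma~\ref{lem:separate}, then the union of the braid
of Proposition~\ref{prop:pure} with its axis is a hyperbolic link.
\end{lemma}

\begin{proof}
By Thurston's theorem on mapping tori~\cite{Otal}, it suffices to show that
the braid is pseudo-Anosov. Say that $X_a$ has \defn{type} $a$, and that
every $U_j$ has type $1$. For $a\neq1$ we have
\[
\lk(U_j,X_a)=\Theta_{1a}+C_{aj}.
\]
So the linking number of two strands of distinct types $a$ and $c$ differs
from $\Theta_{ac}$ by at most one. By Lemma~\ref{lem:separate}:
\begin{equation}\label{eq:types}
\parbox{0.8\textwidth}{if three strands have distinct types, then the third
has different linking numbers with the first two.}
\end{equation}
A periodic pure braid is a power of the full twist, and all its linking
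numbers are equal. Since $s\geq3$, our braid is not periodic.

Suppose it is reducible. Since it is pure, it preserves each reducing
curve. Such a curve encloses a proper subset $R$ of the strands with
$|R|\geq2$, and each strand outside $R$ has the same linking number with
all members of $R$.

If $R$ contains strands of two types $a$ and $b$, then
by~\eqref{eq:types} it contains all strands of every other type $c$. Such a
type exists. Repeating the argument with the pairs $a,c$ and $b,c$ shows
that $R$ contains every strand, a contradiction.

So all members of $R$ have type $1$. Associate the zero vector to $X_1$ and
the $j$th column of $C$ to $U_j$. These vectors are distinct, and the
entries of each sum to zero. Hence any two of them differ in some
coordinate $a\neq1$. The strand $X_a$ lies outside $R$ and has different
linking numbers with the two corresponding strands. This is again a
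contradiction.
\end{proof}

\section{Framing bounds}\label{sec:bounds}

It remains to choose the admissible framings so that
Lemma~\ref{lem:open-book} gives the desired bounds. From the form of the
columns of $B$ and $C$, the map $C^T\colon\Q^s\to\Q^G$ is onto, and
\[
\ker C^T=\im B,\qquad \ker B^T=\im C.
\]
Write a nonzero vector $e$ of zeros and ones as $e=(x,y)$, where $x$
corresponds to the strands $X_a$ and $y$ to the strands $U_j$. Put
\[
\ell=y-x_1\one,\qquad\text{so that}\qquad (P^T)^{-1}e=(x,\ell).
\]
Fix $h\in\Q^s$ with $C^Th=\ell$, taking $h=0$ when $\ell=0$. The vectors
$\ell$ and $h$ do not depend on the framings. Finally, define
\[
w=B^T(x-\Theta h)\in\Q^r.
\]

\begin{lemma}\label{lem:formula}
For any admissible framings the following hold.
\begin{enumerate}
\item If $\Lambda$ is invertible, then so is $\Omega$, and
\[
e^T\Omega^{-1}e=w^T\Lambda^{-1}w+2\,x\cdot h-h^T\Theta h.
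\]
\item If $\Lambda p=0$, then there is a vector $\eta$ with $\Omega\eta=0$
and $e\cdot\eta=w\cdot p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), both $\Lambda$ and $\Omega$ present $H_1(M)$, so $\Omega$ and
$\Omega_0$ are invertible. Let $(u,q)=\Omega_0^{-1}(x,\ell)$, so that
\[
\Theta u+Cq=x,\qquad C^Tu=\ell.
\]
The second equation gives $u=h+Bt$ for some $t\in\Q^r$. Applying $B^T$ to
the first gives $\Lambda t=w$. Therefore
\begin{align*}
e^T\Omega^{-1}e
&=x\cdot u+\ell\cdot q
 =x\cdot u+u\cdot Cq
 =2\,x\cdot u-u^T\Theta u\\
&=2\,x\cdot h-h^T\Theta h+2\,t\cdot w-t^T\Lambda t\\
&=2\,x\cdot h-h^T\Theta h+w^T\Lambda^{-1}w.
\end{align*}

For (2), we have $B^T\Theta Bp=0$, so $\Theta Bp=-Cq$ for some $q$. Since
also $C^TBp=0$, the vector $(Bp,q)$ lies in the kernel of $\Omega_0$. Let
$\eta=P^{-1}(Bp,q)$. Then $\Omega\eta=0$, and
\[
e\cdot\eta=x\cdot Bp+\ell\cdot q=x\cdot Bp+h\cdot Cq
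=(x-\Theta h)\cdot Bp=w\cdot p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take a $D$--positive diagram $\J$ for $M$ from Lemma~\ref{lem:positive},
and braid it as in Lemma~\ref{lem:separate}. If $\Lambda$ is singular, let
$p$ be a vector in its kernel with positive entries. Fix admissible
framings, with matrix $\Theta^0$. For any $\delta$ in the lattice
\[
\Gamma=\{\delta\in\Z^s: B^T\delta=0\}
\]
and any integer $N$, the matrix $\Theta=\Theta^0+N\diag(\delta)$ is also
admissible. For each such choice, Proposition~\ref{prop:pure} and
Lemma~\ref{lem:open-book} give a planar open book on $M$. Its binding is
hyperbolic by Lemma~\ref{lem:hyperbolic}. We choose $\delta$ and $N$ by
considering the finitely many nonzero vectors $e=(x,y)$ of zeros and ones.
Let $K$ be any curve in the page corresponding to $e$.

\emph{Case 1: $\ell=0$.} Here $y=x_1\one$, so $x\neq0$. Since $h=0$, we
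have $w=B^Tx$. This is a nonzero vector of nonnegative integers: it counts
the strands of each component of $\J$ that $K$ encloses. If $\Lambda$ is
invertible, then Lemmas~\ref{lem:open-book} and~\ref{lem:formula} give
\[
\fr(K)=-w^T\Lambda^{-1}w\geq D,
\]
because every entry of $-\Lambda^{-1}$ is at least $D$. If $\Lambda$ is
singular, then $w\cdot p>0$, and the same lemmas show that $K$ has infinite
order. These conclusions hold for all $\delta$ and $N$.

\emph{Case 2: $\ell\neq0$.} Put $v_e(\delta)=B^T\diag(\delta)h$. Then
\[
w=B^T(x-\Theta^0h)-Nv_e(\delta).
\]
Define a polynomial function on $\Gamma$ by
\[
g_e(\delta)=
\begin{cases}
v_e(\delta)^T\Lambda^{-1}v_e(\delta)&\text{if $\Lambda$ is invertible,}\\
v_e(\delta)\cdot p&\text{otherwise.}
\end{cases}
\]
We claim that $g_e$ is not identically zero. Since $C^Th\neq0$, there are
indices $a$ and $b$ in one block $S_i$ with $h_a\neq h_b$. For
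$\delta=\epsilon_a-\epsilon_b\in\Gamma$, the vector $v_e(\delta)$ has $i$th
entry $h_a-h_b$ and all other entries zero. By positivity,
$(\Lambda^{-1})_{ii}\neq0$ in the invertible case and $p_i\neq0$ in the
singular case. This proves the claim.

The product of the finitely many polynomials $g_e$ is therefore not
identically zero on $\Gamma$. Fix $\delta\in\Gamma$ at which none of them
vanishes. If $\Lambda$ is invertible, then Lemmas~\ref{lem:open-book}
and~\ref{lem:formula} give
\begin{equation}\label{eq:growth}
\fr(K)=-g_e(\delta)N^2+O(N).
\end{equation}
If $\Lambda$ is singular, then $w\cdot p=-g_e(\delta)N+O(1)$. These
expressions depend on $K$ only through $e$. So for all sufficiently large
$N$, every curve in Case 2 has $|\fr(K)|\geq D$ or has infinite order,
respectively. Together with Case 1 this proves (1) and (2).

The binding has $s+|G|+1=2s-r+1$ components. Since $s$ can be taken
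arbitrarily large, we obtain infinitely many open books on $M$.

Finally, for $M=S^3$ use the diagram of Lemma~\ref{lem:sphere}. Then $r=2$
and $s=D+2$, so the binding has $2D+3$ components. The set $G$ is nonempty,
and a curve enclosing only the strand $U_j$ falls under Case 2. This curve
is parallel to a component of the binding, and its framing is minus the
linking number of that component with the rest of the binding.
By~\eqref{eq:growth} this linking number is unbounded as $N$ grows. Hence
infinitely many distinct links occur.
\end{proof}

\end{document}
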